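\documentclass[a4paper]{amsproc}
\usepackage{amssymb,enumerate}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\A}{\mathbb{A}}
\newcommand*{\KK}{\mathbf{K}}
\newcommand*{\GL}{\mathrm{GL}}
\newcommand*{\Mat}{\mathrm{Mat}}
\newcommand*{\Sch}{\mathcal{S}}
\newcommand*{\Test}{\mathcal{D}}
\newcommand*{\Hilm}{\mathcal{H}}
\newcommand*{\Cent}{\mathcal{Z}}
\newcommand*{\PW}{\mathcal{P}}
\newcommand*{\JJ}{\mathcal{J}}
\newcommand*{\EE}{\mathcal{E}}
\newcommand*{\MM}{\mathcal{M}}
\newcommand*{\Fourier}{\mathfrak{F}}
\newcommand*{\EFou}{\mathsf{F}}
\newcommand*{\cusp}{\mathrm{cusp}}
\newcommand*{\ima}{\mathrm{i}}
\newcommand*{\hot}{\mathbin{\hat{\otimes}}}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\pair}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}
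\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\spec}{spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A representation attached to automorphic $L$-functions]{On a representation of $\GL_n(\A)$ attached to the poles and zeros of automorphic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a number field and any $n\ge1$, we use theta series on the adelic matrix algebra to build a virtual representation of $\GL_n(\A)$ whose spectrum is the divisor of the standard $L$-function on the space of all cuspidal data. The continuous and residual spectrum are included. Over each line of twists it has a summable fibre, whose multiplicities are the pole orders of the $L$-function and whose character is determined by the Fourier transform of $\log\abs{\det}$. Its cuspidal part is summable as a whole and has no quasi-nilpotent subquotient. For $n=1$ we recover Ralf Meyer's spectral interpretation.
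\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $K$ with adele ring $\A$ and an integer $n\ge1$. Put $G=\GL_n(\A)$, $\Gamma=\GL_n(K)$ and $X=\Gamma\backslash G$, and write $\abs g$ for the norm of $\det g$. A \emph{cuspidal datum} is an unordered tuple $\sigma=(\sigma_1,\dots,\sigma_r)$ of cuspidal automorphic representations, unitary or not, of groups $\GL_{n_i}(\A)$ with $\sum n_i=n$. These data form a complex manifold $\Omega$, which has dimension $r$ at $\sigma$. The complete standard $L$-functions combine into one meromorphic function
\[
L(\sigma)=\prod_i L(\tfrac12,\sigma_i)
\]
on $\Omega$. We write $\sigma_s$ for the twist of $\sigma$ by $\abs{\cdot}^s$, and $\ord(s,L_\sigma)$ for the pole order of $L_\sigma(s)=L(\sigma_s)$ at $s$. Zeros count negatively.

For $n=1$, Ralf Meyer \cite{Meyer} constructed a formal difference $\pi_+\ominus\pi_-$ of representations of the idele class group with three properties. It is summable, which means that test functions act by nuclear operators. Its spectral multiplicities are the pole orders of $L$. Its character is the distribution in Andr\'e Weil's Explicit Formula. Meyer left the automorphic case open. He also left open whether $\pi_-$ has a quasi-nilpotent part, which the character would not detect. His work modifies Alain Connes' Hilbert space realization of the critical zeros \cite{Connes}. Christophe Soul\'e \cite{Soule} and Anton Deitmar \cite{Deitmar} carried that realization over to automorphic $L$-functions. They fix one representation in the discrete spectrum and obtain its zeros on the critical line. We treat all $n$, all poles and zeros, and the whole automorphic spectrum at once.

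The construction starts from a Bruhat--Schwartz function $\Phi$ on $\Mat_n(\A)$, its Fourier transform $\Fourier\Phi$, and the two series
\[
\Theta^+\Phi(g)=\abs g^{-n/2}\sum_{\gamma\in\Gamma}\Phi(g^{-1}\gamma),\qquad
\Theta^-\Phi(g)=\abs g^{n/2}\sum_{\gamma\in\Gamma}\Fourier\Phi(\gamma g).
\]
They lie in spaces $\Sch_>$ and $\Sch_<$ of functions on $X$ that decay rapidly in the cusps and for $\abs g\to0$ and $\abs g\to\infty$, respectively. Let $\Hilm_+\subseteq\Sch_>\oplus\Sch_<$ consist of the limits of pairs $(\Theta^+\Phi,\Theta^-\Phi)$ in weighted $L^2$-norms. Let $\Hilm_-$ be the diagonal copy of the Schwartz space $\Sch(X)$. We define $\pi_\pm$ as the representation of $G$ on $\Hilm_\pm/(\Hilm_+\cap\Hilm_-)$. No $L$-function enters this definition.

Our main result, Theorem~\ref{the:main}, says that the spectrum of $\pi_+$ is exactly the polar divisor of $L$ in $\Omega$, and the spectrum of $\pi_-$ is exactly its zero divisor. For $n\ge2$ these sets are not discrete, so we count multiplicities along the lines $\{\sigma_s\mid s\in\C\}$. The fibre over such a line is a quotient representation
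\[
\pi_\pm[\sigma]\cong\EE(\sigma)\hot\MM_\pm(\sigma).
\]
Here $\EE(\sigma)\ne0$ is dual to a space of automorphic eigenforms, and $G$ acts on $\MM_\pm(\sigma)$ through $\log\abs g\in\R$. Every fibre is summable, the fibres separate the points of $\pi_\pm$, and
\[
\mult\bigl(s,\MM_+(\sigma)\bigr)-\mult\bigl(s,\MM_-(\sigma)\bigr)=\ord(s,L_\sigma)
\]
for all $\sigma$ and $s$ without exception.

The cuspidal part of $\pi$ is summable as a whole. Each of its vectors has a convergent expansion in generalized eigenvectors, so that it has no quasi-nilpotent subquotient (Theorem~\ref{the:cusp}). For $n=1$ this part is all of $\pi$ and agrees with Meyer's representation, which settles his question. For the Riemann $\zeta$-function, an expansion of this kind is due to Connes and Matilde Marcolli; see \cite[Lemma 4.125]{CM} and \cite[\S4]{CC}. We need it uniformly in the cusp form.

The characters are computed in Theorem~\ref{the:character}. The Weil distribution becomes a sum over all places of the Fourier transforms of $-\log\abs{\det}$, centred at the unit matrix. For $n=1$ and for the quaternions, convolution with such a term is, up to sign, Jean-Fran\c cois Burnol's conductor operator \cite{Burnol}. We follow his and Meyer's way of computing with it.

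Two departures from the case $n=1$ are forced, as we show in Section~\ref{sec:sharp}. First, neither $\pi_+$ nor $\pi_-$ is summable for $n\ge2$. Secondly, the $L^2$-limits in the definition of $\Hilm_+$ cannot be omitted. They change nothing on the cuspidal part or outside a set of codimension two in $\Omega$. But without them the spectrum for $n=2$ contains points where $L$ is finite and non-zero.

The main analytic step is to let holomorphic functions on $\Omega$ act on $\Sch(X)$ (Theorem~\ref{the:multiplier}). Their action on $L^2(X)$ goes back to Langlands. Beuzart-Plessis, Liu, Zhang and Zhu \cite{BPLZZ} constructed Schwartz multipliers from functions of the infinitesimal character and from Hecke operators. We need general functions of the cuspidal datum. We obtain them by controlling decay through constant terms, an idea familiar from Arthur's truncation and from \cite{Casselman}. We then divide by $L$ after damping with a Gaussian, in the spirit of Laurent Schwartz's work on mean-periodic functions \cite{Schwartz}.

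Unlike Meyer, we take the analytic continuation of the $L$-functions as an input. We do not compute the homology of $\Gamma$ with coefficients in $\Sch(\Mat_n(\A))$, we do not treat function fields, and we prove nothing new about the position of the zeros.

\section{Multipliers of the automorphic Schwartz space}
\label{sec:multipliers}

A function of the cuspidal support acts on $L^2(X)$ through the spectral decomposition. We show that it preserves rapid decay if it is holomorphic and of polynomial growth. For this we cut it into pieces with finite propagation speed.

\subsection{Conventions and notation}

Let $\KK$ be the standard maximal compact subgroup of $G$ and $\varrho$ the right regular representation. Let $G^1$ be the kernel of $\abs{\cdot}$ and $X^1=\Gamma\backslash G^1$. Let $a_t$ be the scalar matrix with $\abs{a_t}=e^t$ that is $1$ at the finite places and the same positive number at all infinite places. Thus $G=G^1\times\R$ and $X=X^1\times\R$, and we choose the measures accordingly. The letter $U$ denotes an open subgroup of the finite part of $\KK$, and $D$ an element of the enveloping algebra at infinity. Spaces of test functions are denoted by $\Test$. For $b\in\Test(\R)$ put $\tilde b(s)=\int b(t)e^{st}\,dt$.

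Let $\norm g=\prod_v\max_{i,j}\{\abs{g_{ij}}_v,\abs{(g^{-1})_{ij}}_v\}$, rescaled to be at least $1$, and put $\norm x=\inf_\gamma\norm{\gamma g}$ for $x=\Gamma g$. Let $\Sch^N$ be the space of smooth functions $F$ on $X$ that are fixed by some $U$ and satisfy $\sup\norm x^N\abs{\varrho(D)F(x)}<\infty$ for all $D$. Put $\Sch(X)=\bigcap_N\Sch^N$, and define $\Sch(X^1)$ in the same way. The $U$-fixed vectors in these last two spaces form nuclear Fr\'echet spaces. Topological statements about smooth representations refer to the $U$-fixed vectors for each $U$. A \emph{Sobolev norm} is a finite sum of seminorms $\norm{\varrho(D)F}_{L^2(X)}$.

As in \cite[\S2]{Meyer}, a representation is \emph{summable} if bounded sets of test functions act by bounded sets of nuclear operators. Its character $\chi$ is the trace of this action, and equals the sum of the eigenvalues. A summable representation is \emph{quasi-nilpotent} if no test function has a non-zero eigenvalue. Bounded maps from Banach spaces to nuclear Fr\'echet spaces are nuclear. This gives the following criterion.
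\begin{enumerate}
\item[(S)] A smooth representation on $V$ is summable if each $V^U$ is a nuclear Fr\'echet space with a neighbourhood of $0$ that every bounded set of $U$-biinvariant test functions maps into a bounded set.
\end{enumerate}

\subsection{Cuspidal data and the spectral decomposition}
\label{sec:data}

The letters $\tau,\tau_i$ denote cuspidal representations that are trivial on the positive real scalars, and hence unitary. Every $\sigma\in\Omega$ has the form
\[
\boldsymbol\tau[\mathbf s]=(\tau_1\abs{\cdot}^{s_1},\dots,\tau_r\abs{\cdot}^{s_r}),\qquad\mathbf s\in\C^r.
\]
So each component of $\Omega$ is a quotient of $\C^r$ by a group of permutations. We call $\sigma$ \emph{unitary} if all $s_i$ are imaginary. We write $\sigma^\vee$ for the contragredient datum, and $I(\sigma)$ for the normalized induced representation attached to an ordering of $\sigma$. Put
\[
\Omega^1=\Bigl\{\sigma\Bigm|\sum n_is_i=0\Bigr\},\qquad
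\Omega(R)=\{\sigma\mid\abs{\RE s_i}\le R\text{ for all }i\}.
\]
Each line of twists meets $\Omega^1$ once. Let $\Lambda(\sigma)$ be $2$ plus the Euclidean norm of the infinitesimal character of $I(\sigma)$. It is comparable to $\sum_i(\Lambda(\tau_i)+\abs{s_i})$. We call a function \emph{moderate} on a subset of $\Omega$ if it is bounded there by a power of $\Lambda$.

We use the spectral decomposition of Langlands and M\oe glin--Waldspurger \cite{MW,MWres} in the following form:
\begin{equation}\label{eq:spectral}
L^2(X^1)=\int^\oplus\Pi\,d\Pi.
\end{equation}
Each $\Pi$ is an irreducible unitary representation of $G$, trivial on the $a_t$, and is induced from unitary twists of discrete automorphic representations. Its cuspidal support $\sigma(\Pi)\in\Omega^1\cap\Omega(n/2)$ is a union of \emph{blocks}
\begin{equation}\label{eq:block}
\tau\abs{\cdot}^{\ima t+j},\qquad j=\tfrac{k-1}2,\tfrac{k-3}2,\dots,\tfrac{1-k}2.
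\end{equation}
The measure is a countable sum of Lebesgue measures in the parameters $t$ of the blocks, which satisfy one linear relation. For $u\in\Sch(X^1)$, the $\KK$-finite coefficients of the component $u_\Pi$ are pairings of $u$ with Eisenstein series. For almost all $\Pi$, these series are limits of multiples of Eisenstein series induced from cusp forms whose data tend to $\sigma(\Pi)$. Eisenstein series are meromorphic with values in functions of moderate growth; see also \cite{BL}.

Let $L^2_\alpha=\abs g^\alpha L^2(X)$. For $F\in L^2_\alpha$ and $\RE s=\alpha$ put
\[
\hat F(s)=\int_\R F(\,\cdot\,a_t)e^{-st}\,dt\in L^2(X^1),
\]
in the sense of Plancherel's Theorem. The group $G$ acts on the component $\hat F(\Pi,s)$ by $\Pi_s=\Pi\otimes\abs{\cdot}^s$. Shifting the contour in the inversion formula gives the following principle.
\begin{enumerate}
\item[(C)] Two functions $F_1\in L^2_{\alpha_1}$ and $F_2\in L^2_{\alpha_2}$ coincide if, for almost all $\Pi$ and all $\KK$-finite $w\in\Pi$, the functions $\pair{\hat F_i(\Pi,s)}w$ are restrictions of one holomorphic function that decays rapidly in the strip between the two lines.
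\end{enumerate}
Let $\PW$ be the Fr\'echet algebra of entire functions that decay rapidly in every vertical strip. The transform $f\mapsto\hat f$ identifies $\Sch(X)$ with $\PW\hot\Sch(X^1)$.

A function $\mu$ on $\Omega$ acts on $L^2_\alpha$ by multiplying $\hat F(\Pi,s)$ by $\mu(\sigma(\Pi)_s)$. Every power of $\Lambda$ is dominated by the eigenvalues of finitely many central elements of the enveloping algebra. Hence a function that is moderate on $\Omega(n)$ acts continuously on the smooth vectors of $L^2(X)$.

\subsection{Finite propagation speed}

\begin{theorem}\label{the:multiplier}
For every $N$ there is $R$ with the following property. If $\mu$ is holomorphic near $\Omega(R)$ and moderate on $\Omega(R)$, then $\mu$ maps $\Sch^R$ continuously into $\Sch^N$.
\end{theorem}

For a standard parabolic subgroup $P$ with $r$ blocks, let $H_P(g)\in\R^r$ consist of the numbers $\log\abs{m_i}$, where the $m_i$ are the diagonal blocks in an Iwasawa decomposition of $g$. Let $P_k$ have type $(k,n-k)$, and let $h_k$ be the first coordinate of $H_{P_k}$. For $T\ge0$, let $V_T$ be the space of smooth vectors $F\in L^2(X)$ such that
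\[
F(g)=0\ \text{ if }\bigl|\log\abs g\bigr|>T,\qquad
F_{P_k}(g)=0\ \text{ if }h_k(g)>T\quad(1\le k<n).
\]
Here $F_P$ is the constant term. Heights of non-zero rational vectors in $\bigwedge^kK^n$ are bounded below, so $h_k(\gamma g)\le C(1+\log\norm g)$ for all $\gamma\in\Gamma$. Thus a test function supported in $\log\norm x\le j$ lies in $V_{C(j+1)}$.

\begin{lemma}\label{lem:decay}
For every $N$ there is $C_N$ such that, for all $U$ and $D$, there is a Sobolev norm $q$ with
\[
\norm x^N\abs{\varrho(D)F(x)}\le e^{C_NT}q(F)\qquad(T\ge0,\ F\in V_T^U,\ x\in X).
\]
\end{lemma}

\begin{proof}
Derivatives preserve $V_T$, so we may take $D=1$. Represent $x$ by $g$ in a Siegel set. The Sobolev inequality gives $\abs{F(g)}\le\norm g^{N_0}q(F)$ with a fixed exponent $N_0$. This suffices if $\log\norm g\le\kappa(T+1)$, where $\kappa$ is a large constant depending only on $K$ and $n$.

Otherwise let $y=H_B(g)$ for the Borel subgroup $B$. We have $y_i-y_{i+1}\ge-C$ and $\log\norm g\le C(1+\max\abs{y_i})$, and we may assume $\abs{\sum y_i}\le T$. Let $\delta=y_k-y_{k+1}$ be the largest of these differences. For large $\kappa$ we get $\delta\ge c\log\norm g$ with a fixed $c>0$, and
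\[
h_k(g)=\frac kn\sum_iy_i+\frac1n\sum_{i\le k<j}(y_i-y_j)\ge\frac\delta n-T-C'>T.
\]
Hence $F_{P_k}(g)=0$. Approximation by the constant term \cite[I.2.10]{MW} bounds $\abs{F-F_{P_k}}(g)$, for any $M$, by $e^{-M\delta}$ times the supremum of finitely many derivatives of $F$ along the unipotent orbit of $g$. So $\abs{F(g)}\le e^{-M\delta}\norm g^{N_0}q_M(F)$. Take $cM\ge N+N_0$.
\end{proof}

\begin{lemma}\label{lem:propagation}
Let $\mu$ be moderate on $\Omega(n)$. Suppose that for every $\boldsymbol\tau$ we have $\mu(\boldsymbol\tau[\mathbf s])=\int e^{\pair{\mathbf s}y}m_{\boldsymbol\tau}(y)\,dy$ with a distribution $m_{\boldsymbol\tau}$ supported in $[-k,k]^r$. Then $\mu V_T\subseteq V_{T+nk}$.
\end{lemma}

\begin{proof}
For a $\KK$-finite $\phi\in I(\boldsymbol\tau)$ and $\beta\in\Test(\R^r)$, consider the pseudo-Eisenstein series
\[
\theta_{\beta,\phi}(g)=\sum_{\gamma\in P(K)\backslash\Gamma}\beta(H_P(\gamma g))\phi(\gamma g)\in\Sch(X).
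\]
We allow $P=G$. A smooth vector $F$ lies in $V_T$ if and only if it is orthogonal to all $\theta_{\beta,\phi}$ with $\beta$ supported outside the closed set
\[
\{y\in\R^r\mid\abs{y_1+\dots+y_r}\le T,\ y_1+\dots+y_j\le T\text{ for }j<r\}.
\]
Necessity follows by unfolding and a partition of unity. For sufficiency, multiply $F_{P_l}$ by a test function of $h_l$ supported beyond $T$, or $F$ by a test function of $\log\abs g$ supported outside $[-T,T]$. All cuspidal components of the product vanish, so it is zero by \cite[I.3.4]{MW}.

By the formula for its constant term, an Eisenstein series with generic cuspidal datum $\sigma^\vee$ pairs with $\theta_{\beta,\phi}$ through the numbers $\int\beta(y)e^{-\pair{\mathbf s}y}\,dy$ with $\boldsymbol\tau[\mathbf s]=\sigma$. Replacing $\beta$ by $\beta'(y)=\int\beta(y+y')m_{\boldsymbol\tau}(y')\,dy'$ multiplies this pairing by $\mu(\sigma)$. This persists for the limits that occur in \eqref{eq:spectral}. Hence $\mu\theta_{\beta,\phi}=\theta_{\beta',\phi}$.

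The blocks \eqref{eq:block} are invariant under $\mathbf s\mapsto-\bar{\mathbf s}$. So the adjoint of $\mu$ is the multiplier with distributions $\overline{m_{\boldsymbol\tau}(-y)}$. It moves the support of $\beta$ by at most $k$ in each coordinate, which gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:multiplier}]
Let $m_{\boldsymbol\tau}$ be the tempered distribution whose transform is $\mu(\boldsymbol\tau[\mathbf s])$ for imaginary $\mathbf s$. Choose $\eta\in\Test(\R)$ supported in $[-1,1]$ whose integer translates add up to $1$. For $l\in\Z^r$, the transform of $m_{\boldsymbol\tau}(y)\prod\eta(y_i-l_i)$ is
\[
\frac1{(2\pi\ima)^r}\int_{\RE\mathbf w=0}\mu(\boldsymbol\tau[\mathbf s-\mathbf w])\,e^{\pair{\mathbf w}l}\prod\tilde\eta(w_i)\,d\mathbf w.
\]
Let $\mu_k$ be the sum of these functions over $\max\abs{l_i}=k$. It is compatible with permutations, so it is a function on $\Omega$. Moving the contour to $\RE w_i=-(R-n)\operatorname{sgn}l_i$ gives
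\[
\abs{\mu_k}\le e^{-(R-n-1)k}\Lambda^A\quad\text{on }\Omega(n),
\]
with $A$ independent of $k$. In particular, $\mu=\sum\mu_k$ there.

Smoothing the characteristic functions of the shells $j\le\log\norm x<j+1$ by a fixed test function gives a partition of unity with uniformly bounded derivatives. It splits $f\in\Sch^R$ as $\sum f_j$, where $f_j\in V_{C(j+1)}$ and each Sobolev norm of $f_j$ is $O(e^{-(R-1)j})$. By the two lemmas, each seminorm of $\mu_kf_j$ in $\Sch^N$ is at most
\[
e^{C_N(C(j+1)+n(k+1))}\,e^{-(R-1)j}\,e^{-(R-n-1)k}
\]
times a seminorm of $f$. This is summable over $j,k\ge0$ once $R$ is large in terms of $N$.
\end{proof}

\subsection{Some algebras of multipliers}
\label{sec:algebras}

Let $\Cent$ be the algebra of holomorphic functions on $\Omega$ that are moderate on every $\Omega(R)$. By Theorem~\ref{the:multiplier}, it acts on $\Sch(X)$ by continuous $G$-equivariant operators. It plays the role of the Bernstein centre. It contains the centre of the enveloping algebra, the Satake transforms of the unramified Hecke operators, and the characteristic function of any union of components.

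Let $\Sch_>$ consist of the functions that, for each $N$, lie in $\abs g^\alpha\Sch^N$ for all sufficiently large $\alpha$. Define $\Sch_<$ with $-\alpha$ in place of $\alpha$. Then
\[
\Sch_>\cap\Sch_<=\Sch(X).
\]
Let $\Cent_>$ consist of the functions that are holomorphic where all $\RE s_i$ exceed some constant, and moderate on the parts of this region where $\RE\mathbf s$ is bounded. Theorem~\ref{the:multiplier}, twisted by $\abs g^\alpha$, shows that $\Cent_>$ acts on $\Sch_>$. By (C), the action does not depend on the large number $\alpha$ used to define it. Symmetrically, $\Cent_<$ acts on $\Sch_<$.

Exhaust $\Omega$ by finite unions of components $\Omega_j$, and put
\[
e_j=1_{\Omega_j}\exp\Bigl(\frac1j\sum s_i^2\Bigr)\in\Cent.
\]
These functions tend to $1$ and are uniformly bounded on each $\Omega(R)$. So $e_jF\to F$ in $L^2_\alpha$. For $f\in\Sch(X)$ the sequence $e_jf$ is bounded in $\Sch(X)$ by the proof above. Bounded sets in a nuclear space are precompact, so $e_jf\to f$ in $\Sch(X)$.

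Let $\Cent^1\subseteq\Cent$ consist of the functions that are constant on all lines of twists. They act on $\PW\hot\Sch(X^1)$ through the second factor. For $\mu\in\Cent$ and $s\in\C$, let $\mu^{[s]}\in\Cent^1$ agree with $\sigma\mapsto\mu(\sigma_s)$ on $\Omega^1$. Then
\begin{equation}\label{eq:slice}
\widehat{\mu f}(s)=\mu^{[s]}\hat f(s)\qquad(f\in\Sch(X)),
\end{equation}
because the $\Pi$-components of both sides are entire and agree for imaginary $s$.

\section{The $L$-function along a line of twists}
\label{sec:line}

We write $L$ as a quotient of two multipliers and recall its zeta integrals. Then we study the quotient of $\PW$ by the numerator, keeping track of the dependence on the line.

\subsection{Numerator, denominator and zeta integrals}
\label{sec:zeta}

We use the following facts about $L_\tau(s)=L(\frac12+s,\tau)$; see \cite{GJ,JS} and \cite[\S2 and Appendix]{RS}. Each local component of $\tau$ is induced from tempered representations twisted by real exponents $\nu$ with $\abs\nu<\frac12$. So the local factors of $L_\tau$ have no poles for $\RE s\ge0$, and the Euler product converges absolutely for $\RE s>1$. The factor at infinity is a product of functions $\Gamma_\R(\frac12+s+\kappa_j)$ with $\RE\kappa_j>-\frac12$ and $\kappa_j=O(\Lambda(\tau))$. There is a functional equation $L_\tau(s)=\epsilon_\tau N_\tau^{-s}L_{\tau^\vee}(-s)$ with $\abs{\epsilon_\tau}=1$. The conductor $N_\tau$ is bounded if $\tau$ has vectors fixed by a given $U$.

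Put $Q_\tau(s)=s^2-\frac14$ if $\tau$ is the trivial character of $\GL_1(\A)$, and $Q_\tau=1$ otherwise. Then $Q_\tau L_\tau\in\PW$. There are countably many $\tau$, so we can choose constants $0<\delta_\tau\le1$ for which the functions $\xi_\tau=\delta_\tau Q_\tau L_\tau$ are uniformly bounded on each vertical strip. Define
\[
\xi(\sigma)=\prod\xi_{\tau_i}(s_i),\qquad Q(\sigma)=\prod Q_{\tau_i}(s_i),\qquad\delta(\sigma)=\prod\delta_{\tau_i}.
\]
These belong to $\Cent$, and $\xi/Q=\delta L$. The zero divisor of $L$ is $\{\xi=0\}$ and its polar divisor is $\{Q=0\}$. The function $1/Q$ belongs to both $\Cent_>$ and $\Cent_<$. So does $e_j/\xi$, by Stirling's formula. We write $\xi_\sigma(s)=\xi(\sigma_s)$ and $Q_\sigma(s)=Q(\sigma_s)$.

Let $\psi$ be the standard character of $\A/K$. Put $\Fourier\Phi(y)=\int\Phi(x)\psi(\tr xy)\,dx$ with the self-dual measure, and
\[
\Phi^+(g)=\abs g^{n/2}\Phi(g),\qquad\Phi^-(g)=\abs g^{-n/2}\Fourier\Phi(g^{-1}).
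\]
We use the same notation locally. The map $\Phi^+\mapsto\Phi^-$ commutes with left and right translations, and $\Phi^\pm\abs g^{\pm\alpha}\in L^1(G)$ for $\alpha>n/2$. Call $\Phi$ \emph{standard} if it is a tensor whose infinite components are polynomials times the usual Gaussian. Standard functions span a dense subspace.

\begin{lemma}\label{lem:zeta}
Let $\Pi$ occur in \eqref{eq:spectral}, let $\sigma=\sigma(\Pi)$, and let $w,w'\in\Pi$ be $\KK$-finite. The following identities hold for $\pm\RE s>n/2$.
\begin{enumerate}[(1)]
\item For standard $\Phi$ there is an entire function $p$ of polynomial growth in vertical strips, the same for both signs, with $\pair{\Pi_s(\Phi^\pm)w}{w'}=p(s)L_\sigma(s)$.
\item There are finitely many $\Phi_j$ and $\KK$-finite $w_j$ with $\sum\Pi_s(\Phi_j^\pm)w_j=L_\sigma(s)w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The local components of the discrete representation attached to a block \eqref{eq:block} are the Langlands quotients of the representations induced from that block \cite{MWres}. Local $L$- and $\epsilon$-factors are multiplicative for Langlands quotients and for irreducible induction \cite{Jacquet}. So $\Pi$ has the same local factors as $\sigma$. The local theory of \cite{GJ,Jacquet} says that each local zeta integral is the $L$-factor times a polynomial in $q_v^{\pm s}$ or in $s$, and that a finite sum of such integrals equals the $L$-factor. Together with the local and global functional equations, this gives (1), and also $\sum\pair{\Pi_s(\Phi_j^\pm)w_j}{w_j'}=L_\sigma(s)$ for suitable data. Since $\Pi$ is irreducible and admissible, there are $h_j\in\Test(G^1)$ with $\Pi(h_j)=\pair{\,\cdot\,}{w_j'}w$. Replace $\Phi_j^\pm$ by $h_j*\Phi_j^\pm$ to get (2).
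\end{proof}

\subsection{A uniform estimate}

Let $\sigma\in\Omega^1\cap\Omega(d-2)$ with $d\ge2$. All zeros of $\xi_\sigma$ lie in the strip $\abs{\RE s}<d$.

\begin{lemma}\label{lem:ratio}
There are $T_k\in[k,k+\frac12]$, $k\in\Z$, such that $\xi_\sigma$ has no zeros on the boundaries of the rectangles $\Delta_k=\{\abs{\RE z}\le d,\ T_k\le\IM z\le T_{k+1}\}$, and
\begin{equation}\label{eq:ratio}
\abs{\xi_\sigma(s)/\xi_\sigma(z)}\le(\Lambda(\sigma)+\abs z)^A\,e^{\abs{\IM(s-z)}^2/2}
\end{equation}
for $z\in\partial\Delta_k$ and $\abs{\RE s}\le R$. The exponent $A$ depends only on $K,n,d,R$ and a bound for the conductors of the $\tau_i$.

If $p\in\PW$ and $p/\xi_\sigma$ is entire, then $p/\xi_\sigma$ grows at most exponentially in each vertical strip.
\end{lemma}

\begin{proof}
We may assume $R\ge d$. For $\RE w\ge2$ we have
\[
\frac{\xi_\tau'}{\xi_\tau}(w)=\frac12\sum_j\log(\tfrac12+w+\kappa_j)+O(1).
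\]
The real part is $O(\log(\Lambda(\tau)+\abs w))$ and the imaginary part is $O(1)$. Integrate first horizontally and then vertically, and use $\abs{\xi_\tau(-\bar w)}=N_\tau^{\RE w}\abs{\xi_\tau(w)}$ to cross the critical strip. This gives
\[
\abs{\xi_\sigma(s)/\xi_\sigma(z)}\le(\Lambda(\sigma)+\abs z)^Ae^{A\abs{\IM(s-z)}}
\quad\text{if }d\le\abs{\RE s},\abs{\RE z}\le R.
\]
The maximum principle for $s\mapsto e^{(s-z)^2/2}\xi_\sigma(s)/\xi_\sigma(z)$ now yields \eqref{eq:ratio} for $\abs{\RE z}=d$.

Put $z_k=d+\ima k$. The function $\xi_\sigma(s)/\xi_\sigma(z_k)$ equals $1$ at $z_k$ and is at most $(\Lambda(\sigma)+\abs k)^A$ on the disc of radius $2e(2d+1)$ around $z_k$. We apply the minimum modulus theorem \cite[Chapter I, Theorem 11]{Levin}. It shows that the function is at least $(\Lambda(\sigma)+\abs k)^{-A'}$ on the disc of radius $2d+1$, outside discs whose diameters add up to less than $\frac12$. Choose $T_k$ so that the line $\IM z=T_k$ misses these discs. Then \eqref{eq:ratio} holds on the horizontal sides as well.

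These bounds show that $1/\xi_\sigma$ grows at most exponentially on $\bigcup\partial\Delta_k$ and for $d\le\abs{\RE s}\le R$. The last assertion follows from the maximum principle on each $\Delta_k$.
\end{proof}

\subsection{Expansion over the zeros}

Let $t\in\R$ act on $\PW$ by multiplication with $e^{st}$, and put
\[
\MM_+(\sigma)=\PW/Q_\sigma\PW,\qquad\MM_-(\sigma)=\PW/\overline{\xi_\sigma\PW}.
\]
The first space is the finite-dimensional space of jets at the zeros of $Q_\sigma$. To analyse the second, define
\[
E_kp=\frac1{2\pi\ima}\int_{\partial\Delta_k}p(z)\,\omega_z\,dz,\qquad
\omega_z(s)=e^{(s-z)^2}\,\frac{\xi_\sigma(s)/\xi_\sigma(z)-1}{s-z}.
\]
The function $\omega_z$ is entire. By \eqref{eq:ratio}, and the maximum principle near $s=z$,
\begin{equation}\label{eq:Ek}
\sup_{\abs{\RE s}\le R}(\Lambda(\sigma)+\abs s)^R\abs{E_kp(s)}\le(\Lambda(\sigma)+\abs k)^A\sup_{\Delta_k}\abs p,
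\end{equation}
where $A$ is uniform in the same sense as before.

\begin{proposition}\label{pro:line}
The closure of $\xi_\sigma\PW$ consists of all $p\in\PW$ for which $p/\xi_\sigma$ is entire. On $\MM_-(\sigma)$, the operator $E_k$ is multiplication by an element of $\PW$, and it projects onto $\bigoplus_{z\in\Delta_k}\C[s]/(s-z)^{m_z}$, where $m_z$ is the order of vanishing of $\xi_\sigma$ at $z$. Every $p\in\MM_-(\sigma)$ is the absolutely convergent sum of the $E_kp$. The representation on $\MM_-(\sigma)$ is summable and contains $t\mapsto e^{zt}$ with algebraic multiplicity $m_z$.
\end{proposition}

\begin{proof}
Divisibility is a closed condition. Conversely, if $p/\xi_\sigma$ is entire, then $e^{s^2/j}p\in\xi_\sigma\PW$ by Lemma~\ref{lem:ratio}, and these functions tend to $p$. So a class in $\MM_-(\sigma)$ is determined by its jets at the zeros. For $s\notin\partial\Delta_k$, Cauchy's formula gives
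\[
E_kp(s)=1_{\Delta_k}(s)\,p(s)+\frac{\xi_\sigma(s)}{2\pi\ima}\int_{\partial\Delta_k}\frac{e^{(s-z)^2}p(z)}{\xi_\sigma(z)(s-z)}\,dz.
\]
Hence $E_k$ keeps the jets at the zeros in $\Delta_k$ and kills the others. Multiplication by $E_k1\in\PW$ does the same. Any finite set of jets is attained by a polynomial times a Gaussian. By \eqref{eq:Ek}, the series $\sum E_kp$ converges absolutely in $\PW$, and its sum has the same jets as $p$.

Finally, $b\in\Test(\R)$ acts by $p\mapsto\sum E_k(\tilde bp)$. By \eqref{eq:Ek}, each seminorm of this sum is bounded by a multiple of $\sup_{\abs{\RE z}\le d}\abs{p(z)}$, uniformly for $b$ in a bounded set. Now use (S).
\end{proof}

\section{The difference representation of $\GL_n(\A)$}
\label{sec:global}

We define $\pi_\pm$ by theta series and then describe them by the multipliers $\xi$ and $Q$. The spectral results follow from this description and Section~\ref{sec:line}.

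\subsection{Theta series}

For a function $h$ on $G$ put $\Sigma h(g)=\sum_{\gamma\in\Gamma}h(g^{-1}\gamma)$. Then $\Theta^\pm\Phi=\Sigma\Phi^\pm$ and $\Sigma(h_1*h_2)=\varrho(h_1)\Sigma h_2$.

\begin{lemma}\label{lem:theta}
Given $N$, for all large $\alpha$ the maps $\Phi\mapsto\Theta^\pm\Phi$ and $\Sch(X)\ni u\mapsto\varrho(\Phi^\pm)u$ are continuous with values in $\abs g^{\pm\alpha}\Sch^N$.
\end{lemma}

\begin{proof}
Let $m(g)=\prod_v\max_{i,j}\{1,\abs{g_{ij}}_v\}$. Then $\abs g\le Cm(g)^n$, and Cramer's rule gives $\norm g\le Cm(g)^{n+1}/\abs g$. Since $\Phi$ and $\Fourier\Phi$ decay faster than any power of $m$, we get $\abs{\Phi^\pm(g)}\abs g^{\pm\alpha}\le C\norm g^{-M}$ for $\alpha\ge M$. The same holds for derivatives. For a fixed $M_0$, the function $\norm g^{-M_0}$ is integrable over $G$ and summable over $\Gamma$. So $\sum_\gamma\norm{\gamma g}^{-M}\le C\norm{\Gamma g}^{2M_0-M}$ for $M\ge M_0$. Both assertions follow.
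\end{proof}

For $\alpha\ge n+2$ so large that the lemma applies with $N=1$, let $\mathbf T_\alpha$ be the closure of the space of pairs $(\Theta^+\Phi,\Theta^-\Phi)$ in $L^2_\alpha\oplus L^2_{-\alpha}$. Convolving $\Phi^\pm$ on the right with test functions shows that $\mathbf T_\alpha$ is also the closed span of the pairs
\begin{equation}\label{eq:generators}
\bigl(\varrho(\Phi^+)u,\ \varrho(\Phi^-)u\bigr),\qquad u\in L^2_\alpha\cap L^2_{-\alpha}.
\end{equation}

\begin{definition}
Let $\Hilm_+$ be the space of pairs in $\Sch_>\oplus\Sch_<$ that lie in $\mathbf T_\alpha$ for all large $\alpha$, and let $\Hilm_-=\{(f,f)\mid f\in\Sch(X)\}$. Let $\pi_\pm$ be the representation of $G$ on $\Hilm_\pm/(\Hilm_+\cap\Hilm_-)$, and $\pi=\pi_+\ominus\pi_-$.
\end{definition}

\subsection{Division by the $L$-function}

Let $\JJ$ be the closure of $\xi\Sch(X)$ in $\Sch(X)$.

\begin{lemma}\label{lem:division}
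A function $f\in\Sch(X)$ lies in $\JJ$ if and only if $\hat f(\Pi,s)/\xi_{\sigma(\Pi)}(s)$ is entire for almost all $\Pi$. The same holds with $Q\Sch(X)$ and $Q$ in place of $\JJ$ and $\xi$. The space $Q\Sch(X)$ is closed, and $\JJ\cap Q\Sch(X)=Q\JJ$.
\end{lemma}

\begin{proof}
The $\KK$-finite coefficients of $\hat f(\Pi,\cdot)$ belong to $\PW$ and depend continuously on $f$. So the divisibility conditions are closed, and they are necessary.

Suppose that the condition for $\xi$ holds. We can form $(e_j/\xi)f$ in $\Sch_>$ and in $\Sch_<$. On each line $e_j$ is a Gaussian or zero. So Lemma~\ref{lem:ratio} and (C) show that the two results coincide. Thus they lie in $\Sch(X)$, and $e_jf\in\xi\Sch(X)$. Let $j\to\infty$. For $Q$ the same argument works without $e_j$.

For the last assertion it now suffices to show that $Q_{\sigma(\Pi)}$ and $\xi_{\sigma(\Pi)}$ have no common zero for almost all $\Pi$. A zero $s$ of the former comes from a block \eqref{eq:block} with $\tau=1$, and then all numbers $s+\ima t+j$ for this block lie in $\frac12+\Z$. The function $\xi_1$ has no zeros there. If the factor of another block, with parameter $t'$, vanishes at $s$, then $t-t'$ lies in a fixed countable set. This is a null set of parameters.
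\end{proof}

\begin{theorem}\label{the:structure}
The injective $G$-equivariant map
\[
\iota\colon\Sch(X)\to\Sch_>\oplus\Sch_<,\qquad f\mapsto(Q^{-1}f,Q^{-1}f),
\]
sends $\JJ$ onto $\Hilm_+$ and $Q\Sch(X)$ onto $\Hilm_-$. Hence
\[
\pi_+\cong\JJ/Q\JJ,\qquad\pi_-\cong\Sch(X)/\JJ.
\]
\end{theorem}

We topologize $\pi_\pm$ by these isomorphisms. They are smooth representations on nuclear spaces.

\begin{proof}
The statement about $\Hilm_-$ is clear. The two isomorphisms follow from Lemma~\ref{lem:division} once we know $\iota(\JJ)=\Hilm_+$.

First we show $\iota(\JJ)\subseteq\mathbf T_\alpha$. Let $(Y_+,Y_-)$ be orthogonal to $\mathbf T_\alpha$. For $p\in\PW$ and $w\in\Pi$ put
\[
B_\Pi(\Phi,p,w)=\sum_\pm\int_{\RE s=\pm\alpha}p(s)\pair{\Pi_s(\Phi^\pm)w}{\hat Y_\pm(\Pi,s)}\,\abs{ds}.
\]
Taking $\hat u=p\otimes u^1$ in \eqref{eq:generators} gives $\int B_\Pi(\Phi,p,u^1_\Pi)\,d\Pi=0$ for all $u^1\in L^2(X^1)$. We may multiply $u^1$ by any bounded measurable function of $\Pi$, so the integrand vanishes almost everywhere. The form $B_\Pi$ is continuous and all spaces involved are separable. Hence $B_\Pi$ vanishes identically for almost all $\Pi$. By Lemma~\ref{lem:zeta}(2),
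\[
\sum_\pm\int_{\RE s=\pm\alpha}p(s)L_{\sigma(\Pi)}(s)\pair w{\hat Y_\pm(\Pi,s)}\,\abs{ds}=0
\]
for $\KK$-finite $w$, and then for all $w$. Take $w=\delta(\sigma(\Pi))u^1_\Pi$ with $u^1\in\Sch(X^1)$ and integrate over $\Pi$. We find that $(Y_+,Y_-)$ is orthogonal to $\iota(\xi u)$. Such $\xi u$ span a dense subspace of $\JJ$, and $\iota$ is continuous into $L^2_\alpha\oplus L^2_{-\alpha}$. Thus $\iota(\JJ)\subseteq\Hilm_+$.

Conversely, we claim that every $(F_+,F_-)\in\mathbf T_\alpha$ satisfies
\begin{equation}\label{eq:glue}
(e_jQ/\xi)F_+=(e_jQ/\xi)F_-
\end{equation}
as functions on $X$. The multiplier is bounded on $L^2_{\pm\alpha}$, so this is a closed condition. It suffices to check it for \eqref{eq:generators} with $\Phi$ standard, $\hat u=p\otimes u^1$, and $u^1$ a $\KK$-finite vector. There it follows from Lemma~\ref{lem:zeta}(1) and (C).

If $(F_+,F_-)\in\Hilm_+$, the common value $u_j$ in \eqref{eq:glue} lies in $\Sch_>\cap\Sch_<=\Sch(X)$, and $e_jQF_\pm=\xi u_j$. For $j\to\infty$ we get $QF_+=QF_-$. Call this function $f$. It lies in $\Sch(X)$ and is the limit of $e_jf=\xi u_j$. So $f\in\JJ$ and $(F_+,F_-)=\iota(f)$.
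\end{proof}

\subsection{Spectrum and multiplicities}

Let $V$ be one of our $\Cent$-modules. Its \emph{spectrum} is the set of $\sigma\in\Omega$ for which there is a continuous functional $l\ne0$ with $l\circ\mu=\mu(\sigma)l$ for all $\mu\in\Cent$. For $\sigma\in\Omega^1$ let $\mathfrak m_\sigma\subseteq\Cent^1$ be the ideal of functions that vanish at $\sigma$. The \emph{fibre} of $V$ over the line through $\sigma$ is the quotient representation
\[
V[\sigma]=V/\overline{\mathfrak m_\sigma V}.
\]
This also makes sense for $\Sch(X^1)$, and we put $\EE(\sigma)=\Sch(X^1)[\sigma]$. For a cuspidal representation $\tau$ of $G$, multiplicity one shows that $\EE(\tau)$ is the space of smooth vectors of $\tau$.

\begin{lemma}\label{lem:forms}
For every $\sigma\in\Omega^1$, the representation $\EE(\sigma)$ of $G^1$ is non-zero and summable.
\end{lemma}

\begin{proof}
Let $\varphi$ be an Eisenstein series with cuspidal datum $\sigma'^\vee$. The identity
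\begin{equation}\label{eq:eigen}
\int_X(\mu f)\,\varphi=\mu(\sigma')\int_Xf\varphi\qquad(f\in\Sch(X),\ \mu\in\Cent)
\end{equation}
holds for unitary $\sigma'$ by the definition of the action. It holds in general by meromorphic continuation. Restrict a non-zero family of Eisenstein series to a generic complex line through $\sigma^\vee$. Its leading Laurent coefficient is a non-zero automorphic form that satisfies \eqref{eq:eigen} with $\sigma'=\sigma$. Hence $\EE(\sigma)\ne0$.

The centre of the enveloping algebra acts on $\EE(\sigma)$ by a character. So the $\KK$-finite functionals on $\EE(\sigma)^U$ are automorphic forms. By Harish-Chandra's finiteness theorem \cite{BJ}, each $\KK$-type occurs finitely often. Thus $\EE(\sigma)^U$ is an admissible Fr\'echet representation of moderate growth with an infinitesimal character. By the Casselman--Wallach theorem \cite[Chapter 11]{Wallach}, it is the space of smooth vectors of a Hilbert space representation. Test functions map the unit ball of that Hilbert space into bounded sets, so (S) applies.
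\end{proof}

\begin{theorem}\label{the:main}
The spectrum of $\pi_+$ is the polar divisor of $L$, and the spectrum of $\pi_-$ is its zero divisor. For every $\sigma\in\Omega^1$ there are isomorphisms
\[
\pi_\pm[\sigma]\cong\EE(\sigma)\hot\MM_\pm(\sigma)
\]
of representations of $G=G^1\times\R$. These representations are summable, and
\[
\mult\bigl(s,\MM_+(\sigma)\bigr)-\mult\bigl(s,\MM_-(\sigma)\bigr)=\ord(s,L_\sigma)\qquad(s\in\C).
\]
Thus $\chi_{\pi[\sigma]}=\sum_s\ord(s,L_\sigma)\,\chi_{\EE(\sigma)\otimes\abs{\cdot}^s}$. The maps $\pi_\pm\to\prod_\sigma\pi_\pm[\sigma]$ are injective.
\end{theorem}

\begin{proof}
The fibre of $\Sch(X)=\PW\hot\Sch(X^1)$ is $\PW\hot\EE(\sigma)$. We write $f_\sigma$ for the image of $f$ in it. By \eqref{eq:slice}, each $\mu\in\Cent$ acts on this fibre by the scalar function $s\mapsto\mu(\sigma_s)$. Theorem~\ref{the:structure} now gives the isomorphism for $\pi_-$.

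Multiplication by $\xi$ induces a map $\Sch(X)/Q\Sch(X)\to\JJ/Q\JJ$ with dense range. On fibres we get a map $\EE(\sigma)\otimes\MM_+(\sigma)\to\pi_+[\sigma]$ with dense range. We construct a continuous left inverse, which forces it to be an isomorphism. For $f\in\JJ$ the function $f_\sigma/\xi_\sigma$ is entire. Send $f$ to its jets at the zeros of $Q_\sigma$. This is continuous by Cauchy's formula, and it kills $Q\JJ$ and $\mathfrak m_\sigma\JJ$. It is the required left inverse.

Summability and the multiplicities follow from Lemma~\ref{lem:forms} and Proposition~\ref{pro:line}, because $\Test(G)=\Test(G^1)\hot\Test(\R)$. The multiplier $Q$ kills $\pi_+$ and $\xi$ kills $\pi_-$. So the spectra are contained in the two divisors. Conversely, suppose that $Q_\sigma$ or $\xi_\sigma$ vanishes at $s$. Evaluation at $s$, followed by a non-zero functional on $\EE(\sigma)$, shows that $\sigma_s$ is in the corresponding spectrum.

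Finally, the $\KK$-finite coefficients of $u\mapsto u_\Pi$ are continuous functionals on $\EE(\sigma(\Pi))$. If the class of $f$ in $\pi_-$ vanishes in all fibres, then $\hat f(\Pi,\cdot)$ is divisible by $\xi_{\sigma(\Pi)}$. So $f\in\JJ$ by Lemma~\ref{lem:division}. For $\pi_+$ we get $f\in\JJ\cap Q\Sch(X)=Q\JJ$ in the same way.
\end{proof}

The following consequence refers only to the action of $G$.

\begin{corollary}
Every irreducible admissible Hausdorff quotient of $\pi_+$ or $\pi_-$ is automorphic. Its cuspidal support lies on the polar or the zero divisor of $L$, respectively.
\end{corollary}

\begin{proof}
Pull a non-zero $\KK$-finite functional on the quotient back to $\Sch(X)$, using multiplication by $\xi$ in the case of $\pi_+$. We obtain an automorphic form $\varphi\ne0$ that generates the contragredient and annihilates $Q\Sch(X)$ or $\xi\Sch(X)$. It has a unique cuspidal support $\sigma^\vee$ by \cite{JS}. Its pairing with $\theta_{\beta,\phi}$ depends only on jets of order less than some $m$ of $\int\beta(y)e^{-\pair{\mathbf s}y}\,dy$ at the points with $\boldsymbol\tau[\mathbf s]=\sigma$. The $\theta_{\beta,\phi}$ span a dense subspace, by \cite[I.3.4]{MW} and the Hahn--Banach Theorem. So $\varphi$ annihilates $(\mu-\mu(\sigma))^m\Sch(X)$ for $\mu\in\Cent$ as in Lemma~\ref{lem:propagation}. The expansion $\mu=\sum\mu_k$ extends this to all of $\Cent$. Taking $\mu=Q$ or $\mu=\xi$ gives $\mu(\sigma)=0$.
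\end{proof}

\subsection{The cuspidal part}

The components of $\Omega$ with $r=1$ cut out direct summands $\Sch(X)^\cusp$ and $\pi_\pm^\cusp$. The representation $\pi_+^\cusp$ has dimension two for $n=1$ and vanishes otherwise. For a cuspidal representation $\tau$ of $G$, let $1_\tau\in\Cent$ be the characteristic function of its component. Let $E_{\tau,k}$ be $1_\tau$ followed by the operator $E_k$ for $\sigma=\tau$ and $d=2$.

\begin{theorem}\label{the:cusp}
The virtual representation $\pi^\cusp$ is summable, and
\[
\chi_{\pi^\cusp}(h)=\sum_\tau\sum_{s\in\C}\ord(s,L_\tau)\tr\tau_s(h)\qquad(h\in\Test(G)).
\]
Every vector $f$ of $\pi_-^\cusp$ is the unconditionally convergent sum of its components $E_{\tau,k}f$. The range of $E_{\tau,k}$ has finite length, with constituents $\tau_z$ for the zeros $z\in\Delta_k$ of $L_\tau$. No non-zero Hausdorff subquotient of $\pi_\pm^\cusp$ is quasi-nilpotent.
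\end{theorem}

\begin{proof}
Fix $U$. By Lemma~\ref{lem:decay}, the Sobolev norms of the spaces $L^2_\alpha$ define the topology on the cuspidal functions in $\Sch(X)^U$. By Plancherel's Theorem and the mean value inequality, so do the seminorms
\[
\norm f_{R,D}^2=\sum_\tau\sup_{\abs{\RE s}\le R}(\Lambda(\tau)+\abs s)^{2R}\norm{\tau(D)\hat f(\tau,s)}^2.
\]
The conductors of these $\tau$ are bounded. So \eqref{eq:Ek} holds with $A$ independent of $\tau$, and it also holds for vector-valued functions. Hence $\sum E_{\tau,k}f$ converges unconditionally in $\Sch(X)$. Its sum is congruent to $f$ modulo $\JJ$ by Proposition~\ref{pro:line} and Lemma~\ref{lem:division}. Proposition~\ref{pro:line} also describes the ranges.

For any $A$ and $D$, the operators $(\Lambda(\tau)+\abs z)^A\tau(D)\tau_z(h)$ are uniformly bounded for $\abs{\RE z}\le2$ and $h$ in a bounded set, because the extra factors can be absorbed into derivatives of $h$. So \eqref{eq:Ek} gives
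\[
\Bigl\lVert\sum_{\tau,k}E_{\tau,k}\,\varrho(h)f\Bigr\rVert_{R,D}\le C_{R,D}\norm f_{2,1}
\]
for all $R$ and $D$. By (S), $\pi_-^\cusp$ is summable. The finite sums of the $1_\tau$ are equicontinuous and converge pointwise to the identity. Thus the trace is the sum of the traces on the fibres, which Theorem~\ref{the:main} computes.

It remains to show that a closed invariant subspace of $\Sch(X)^\cusp$ is stable under each $1_\tau$ and under multiplication by $\PW$. For then the $E_{\tau,k}$ act on every subquotient of $\pi_-^\cusp$. A non-zero subquotient thus has a non-zero summand of finite length, and some test function has a non-zero eigenvalue there. Multiplication by $\PW$ is an integrated form of the action of $\R$. The $\tau$ are irreducible and pairwise inequivalent. So Kaplansky's Density Theorem makes $1_\tau$ the strong limit, on the cuspidal part of $L^2(X^1)$, of a bounded sequence of linear combinations $A_j$ of operators $\varrho(g)$, $g\in G^1$. Then $\varrho(h)A_jf\to\varrho(h)1_\tau f$ in $\Sch(X)$ for every $h\in\Test(G)$. Let $h$ run through an approximate identity.
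\end{proof}

\section{The character formula}
\label{sec:character}

We now express the characters as sums over the places of $K$. The local terms involve only the Fourier transform on the matrix algebra.

\subsection{The Weil distribution on $\GL_n$}

Let $G_v=\GL_n(K_v)$. For $f\in\Test(G)$, write $f|_{G_v}=\Phi^+$ and put
\[
W_v(f)=-\int_{\Mat_n(K_v)}\log\abs y_v\;\Fourier\Phi(y)\,\psi_v(-\tr y)\,dy,\qquad
(H_vf)(g)=W_v\bigl(f(g\,\cdot\,)\bigr).
\]
For $n=1$ this is the local term of \cite[\S3.4]{Meyer}, twisted by $\abs x^{1/2}$ and including its share of the discriminant term. Let $\EFou$ be the unitary operator on $L^2(G_v)$ with $\EFou\Phi^-=\Phi^+$, and let $\partial$ be multiplication by $\log\abs g_v$. Then
\[
H_v=\EFou\,\partial\,\EFou^{-1}-\partial,
\]
because both sides commute with left translations and agree at the unit element.

\begin{lemma}\label{lem:local}
Let $\sigma\in\Omega^1$ be unitary, $\Pi=I(\sigma)$, and $\gamma_v(s)=\gamma(\frac12+s,\Pi_v,\psi_v)$. For $f\in\Test(G)$ we have
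\[
\int_{G^1}H_vf(g)\,\Pi(g)\,dg=\frac1{2\pi\ima}\int_{\RE s=0}\frac{\gamma_v'}{\gamma_v}(s)\,\Pi_s(f)\,ds,
\]
with absolute convergence for $\KK$-finite matrix coefficients. For almost all $v$, the function $H_vf$ vanishes on $G^1$.
\end{lemma}

\begin{proof}
The representation $\Pi_v$ is induced from a tempered representation twisted by exponents $\nu_i$ with $\abs{\nu_i}<\frac12$. By the Harish-Chandra bound for tempered coefficients, its $\KK_v$-finite coefficients are $O(\Xi_\nu)$, where $\Xi_\nu$ is the positive spherical function with parameter $\nu$. The Iwasawa decomposition reduces $\int\abs{\Phi^\pm}\,\Xi_\nu\abs g^{\RE s}\,dg$ to Tate integrals. These converge for $\abs{\RE s}<\frac12-\max\abs{\nu_i}$, even if $\Phi$ and $\Fourier\Phi$ are replaced by rapidly decreasing $\KK_v$-biinvariant majorants. In this strip the local functional equation $\Pi_s(\Phi^-)=\gamma_v(s)\Pi_s(\Phi^+)$ therefore extends by continuity to all $\Phi$.

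By the Dixmier--Malliavin Theorem \cite{DM} we may assume $f=f_0*h_1*h_2$ with $f_0\in\Test(G)$ and $h_i\in\Test(G_v)$. The operator $\EFou$ commutes with left and right translations, and $\partial$ is a derivation for convolution. So $H_vf=f_0*H_v(h_1*h_2)$ and
\[
H_v(h_1*h_2)=(\EFou h_1)*(\partial\EFou^{-1}h_2)-h_1*\partial h_2.
\]
Here $\EFou h_1$ is of the form $\Phi^+$ and $\EFou^{-1}h_2$ is of the form $\Phi^-$. The identity $\int_{\KK_v}\Xi_\nu(akb)\,dk=\Xi_\nu(a)\Xi_\nu(b)$ shows that the double integral of this convolution against $\Xi_\nu$ converges absolutely. For imaginary $s$, Fubini's Theorem gives
\begin{align*}
\Pi_s\bigl(H_v(h_1*h_2)\bigr)
&=\gamma_v^{-1}\Pi_s(h_1)\frac d{ds}\bigl(\gamma_v\Pi_s(h_2)\bigr)-\Pi_s(h_1)\frac d{ds}\Pi_s(h_2)\\
&=\frac{\gamma_v'}{\gamma_v}\,\Pi_s(h_1*h_2).
\end{align*}
Because of the factor $f_0$, the integral of $H_vf$ against a matrix coefficient over $G^1a_t$ converges absolutely and is continuous and integrable in $t$. Fourier inversion at $t=0$ yields the formula.

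For almost all $v$ we have $f=f^v\otimes1_{\KK_v}$, and $\psi_v$ is unramified. The local computation also applies to a tempered unramified representation with Satake matrix $\mathsf A$. It shows that the spherical transform of $H_v1_{\KK_v}$ is $\log q_v\sum_{k\ne0}q_v^{-\abs k/2}\tr\mathsf A^k$. There is no term of degree zero, so $H_v1_{\KK_v}$ vanishes where $\abs g_v=1$. Hence $H_vf$ vanishes on $G^1$ once $q_v$ exceeds $\abs g^{\pm1}$ on the support of $f$.
\end{proof}

\subsection{Summation over all places}

Let $Wf$ be the finite sum $\sum_vH_vf|_{G^1}$.

\begin{theorem}\label{the:character}
Let $f\in\Test(G)$. For unitary $\sigma\in\Omega^1$ and $\Pi=I(\sigma)$,
\begin{equation}\label{eq:character}
\sum_{s\in\C}\mult\bigl(s,\MM_+(\sigma)\ominus\MM_-(\sigma)\bigr)\,\Pi_s(f)=\int_{G^1}Wf(g)\,\Pi(g)\,dg=:\Pi(Wf).
\end{equation}
In particular,
\[
\chi_{\pi^\cusp}(f)=\sum_\tau\tr\tau(Wf).
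\]
For $b\in\Test(\R)$, the character of $\MM_+(\sigma)\ominus\MM_-(\sigma)$ at $b$ is a holomorphic function of $\sigma\in\Omega^1$. So \eqref{eq:character} determines it for all $\sigma$ by analytic continuation.
\end{theorem}

\begin{proof}
For unitary $\sigma$, the classical Explicit Formula \cite[Proposition 2.1]{RS} can be written as
\[
\sum_s\ord(s,L_\sigma)\,\tilde b(s)=\sum_v\frac1{2\pi\ima}\int_{\RE s=0}\frac{\gamma_v'}{\gamma_v}(s)\,\tilde b(s)\,ds.
\]
Indeed, integrate $-\tilde b\,L_\sigma'/L_\sigma$ around the strip $\abs{\RE s}\le2$ and use the functional equation on its left edge. Each local term can then be moved to the imaginary axis without crossing a pole. Take $b(t)=\int_{G^1}f(ga_t)c(g)\,dg$ for a $\KK$-finite matrix coefficient $c$ of $\Pi$; every $b$ arises in this way. Lemma~\ref{lem:local} and Theorem~\ref{the:main} give \eqref{eq:character}. Taking traces and using Theorem~\ref{the:cusp} gives the second formula. For general $\sigma$ the character at $b$ is $\sum_i\sum_z\ord(z,L_{\tau_i})\tilde b(z-s_i)$, which is entire in $\mathbf s$.
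\end{proof}

\section{Comparison with the case $n=1$}
\label{sec:sharp}

We show that the passage to fibres and the use of $L^2$-limits are both needed in higher rank. We also check that we recover Meyer's representation.

\subsection{Failure of global summability}

\begin{proposition}
For $n\ge2$, neither $\pi_+$ nor $\pi_-$ is summable.
\end{proposition}

\begin{proof}
Let $z$ be a zero of $Q_1$ or $\xi_1$, respectively. Let $\sigma=(\abs{\cdot}^{\ima t_1},\dots,\abs{\cdot}^{\ima t_n})$ with $\sum t_i=0$, and put $s=z-\ima t_1$. For generic $t$, the spherical Eisenstein series is a non-zero $\KK$-invariant functional on $\EE(\sigma)$. With evaluation at $s$, it gives a non-zero functional on $\pi_\pm$ by Theorem~\ref{the:main}. A $\KK$-biinvariant $h\in\Test(G)$ acts on this functional by its spherical transform at $\sigma_s$. This number is continuous in $t$, tends to $0$ at infinity, and is not identically zero for suitable $h$. So the transpose of $\pi_\pm(h)$ has uncountably many eigenvalues, and $\pi_\pm(h)$ is not nuclear.
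\end{proof}

\subsection{The effect of taking limits}

Let $\JJ_0\subseteq\JJ$ be the closure in $\Sch(X)$ of the functions $Q\Theta^+\Phi$. Omitting the $L^2$-limits from the definition of $\Hilm_+$, while keeping the quotients Hausdorff, amounts to replacing $\JJ$ by $\JJ_0$. Let $Z$ be the set of $\sigma\in\Omega$ at which some local factor of $L(\sigma)$ and some local factor of $L(\sigma^\vee)$ have poles. The first pole needs an index with $\RE s_i<0$, and the second an index with $\RE s_j>0$. So $Z$ is a countable union of subvarieties of codimension two.

\begin{proposition}\label{pro:limits}
The quotient $\JJ/\JJ_0$ has no cuspidal part, and its spectrum is contained in $Z$. For $n=2$, replacing $\JJ$ by $\JJ_0$ adds to the spectrum of $\pi_-$ points at which $L$ is holomorphic and non-zero.
\end{proposition}

\begin{proof}
For $u\in\Sch(X)$ we have $Q\varrho(\Phi^+)u=Q\varrho(\Phi^-)u\in\JJ_0$. This holds for $u\in\Sigma\Test(G)$ by Theorem~\ref{the:structure}, and in general by Lemma~\ref{lem:theta} and continuity. Lemma~\ref{lem:zeta}(2) now gives $\xi u\in\JJ_0$ if $\hat u=p\otimes w$ with a $\KK$-finite vector $w$ of a cuspidal $\tau$. This proves the first assertion.

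Fix $U$, and let $S$ be a finite set of places outside which $U$ is maximal and $\psi$ is unramified. Take $\Phi^+$ to be a test function $h$ at $S$, and $\Phi$ the characteristic function of the integral matrices elsewhere. On $U$-fixed vectors, $\varrho(\Phi^+)$ is $\varrho(h)$ times the multiplier $L/L_S$, where $L_S$ is the product of the local factors at $S$. Hence $e_j/L_S\in\Cent$ maps $\JJ^U$ into $\JJ_0$. Using $\Phi^-$ and the functional equation, we get the same for $\sigma\mapsto e_j(\sigma)/L_S(\sigma^\vee)$. An eigenfunctional on $\JJ/\JJ_0$ is non-zero for some $U$. Both multipliers must vanish at its eigenvalue for all $j$, which therefore lies in $Z$.

Let $n=2$. Choose distinct non-trivial quadratic characters $\chi_1,\chi_2$ that are trivial at a finite place $v$, and let $\sigma=(\chi_1\abs{\cdot}^{-1/2},\chi_2\abs{\cdot}^{1/2})$. Since $\chi_1\ne\chi_2$, the Eisenstein series is holomorphic at $\sigma^\vee$ and embeds $I(\sigma^\vee)$ into the automorphic forms. Let $\varphi\ne0$ come from a $\KK$-finite tensor whose component at $v$ lies in the Steinberg subrepresentation. For standard $\Phi$ and large $\RE s$,
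\[
\int_X\Theta^+\Phi\cdot\varphi\,\abs g^{-s}\,dg=\int_G\Phi^+(g)\,\varphi(g^{-1})\abs g^s\,dg.
\]
This is a finite sum of products of local zeta integrals. The Steinberg representation has the factor $(1-q_v^{-1-s})^{-1}$, whereas $L_\sigma$ has the additional factor $(1-q_v^{-s})^{-1}$ at $v$. So the integral is an entire multiple of $(1-q_v^{-s})L_\sigma(s)$.

We have $Q=1$ on the component of $\sigma$. By \eqref{eq:eigen} and Theorem~\ref{the:multiplier}, we may replace $\Theta^+\Phi$ by $Q\Theta^+\Phi\in\Sch(X)$ on the left, and the integral becomes entire in $s$. Thus $\varphi\abs g^{-s_0}$ annihilates $\JJ_0$ for $s_0=2\pi\ima/\log q_v$. It is a non-zero eigenfunctional with eigenvalue $\sigma_{s_0}$. But $L(\sigma_{s_0})=L(s_0,\chi_1)L(1+s_0,\chi_2)$ is finite and non-zero, because complete Hecke $L$-functions do not vanish on the boundary of the critical strip.
\end{proof}

Finally, let $n=1$. The substitution $F(x)\mapsto\abs x^{-1/2}F(x^{-1})$ turns $(\Theta^+\Phi,\Theta^-\Phi)$ into the pair $i_+(\Phi)$ of \cite{Meyer}. These pairs form a closed subspace of Meyer's ambient space by \cite[Lemma 5.4]{Meyer}. The map $\iota$ is continuous into that space, because the zeros of $Q$ lie in the closed critical strip. Proposition~\ref{pro:limits} gives $\JJ_0=\JJ$, so every element of $\Hilm_+$ is such a pair. Hence $\pi=\pi^\cusp$ is Meyer's global difference representation, up to the twist that moves the critical line to $\RE s=0$. By Theorem~\ref{the:cusp}, that representation has no quasi-nilpotent part.

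\begin{thebibliography}{99}

\bibitem{BL} J. Bernstein and E. Lapid, \emph{On the meromorphic continuation of Eisenstein series}, J. Amer. Math. Soc. \textbf{37} (2024), 187--234.

\bibitem{BPLZZ} R. Beuzart-Plessis, Y. Liu, W. Zhang and X. Zhu, \emph{Isolation of cuspidal spectrum, with application to the Gan--Gross--Prasad conjecture}, Ann. of Math. \textbf{194} (2021), 519--584.

\bibitem{BJ} A. Borel and H. Jacquet, \emph{Automorphic forms and automorphic representations}, Proc. Sympos. Pure Math. \textbf{33}, part 1 (1979), 189--207.

\bibitem{Burnol} J.-F. Burnol, \emph{The Explicit Formula and the conductor operator}, arXiv:math/9902080; \emph{Quaternionic Gamma functions and their logarithmic derivatives as spectral functions}, arXiv:math/9904044.

\bibitem{Casselman} W. Casselman, \emph{Introduction to the Schwartz space of $\Gamma\backslash G$}, Canad. J. Math. \textbf{41} (1989), 285--320.

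\bibitem{Connes} A. Connes, \emph{Trace formula in noncommutative geometry and the zeros of the Riemann zeta function}, Selecta Math. \textbf{5} (1999), 29--106.

\bibitem{CC} A. Connes and C. Consani, \emph{Hochschild homology, trace map and $\zeta$-cycles}, arXiv:2207.10419.

\bibitem{CM} A. Connes and M. Marcolli, \emph{Noncommutative Geometry, Quantum Fields and Motives}, Amer. Math. Soc. Colloq. Publ. \textbf{55}, 2008.

\bibitem{Deitmar} A. Deitmar, \emph{A Polya--Hilbert operator for automorphic $L$-functions}, Indag. Math. \textbf{12} (2001), 157--175.

\bibitem{DM} J. Dixmier and P. Malliavin, \emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. \textbf{102} (1978).

\bibitem{GJ} R. Godement and H. Jacquet, \emph{Zeta Functions of Simple Algebras}, Lecture Notes in Math. \textbf{260}, Springer, 1972.

\bibitem{Jacquet} H. Jacquet, \emph{Principal $L$-functions of the linear group}, Proc. Sympos. Pure Math. \textbf{33}, part 2 (1979), 63--86.

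\bibitem{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. \textbf{103} (1981), 499--558, 777--815.

\bibitem{Levin} B. Ja. Levin, \emph{Distribution of Zeros of Entire Functions}, Transl. Math. Monogr. \textbf{5}, Amer. Math. Soc., 1980.

\bibitem{Meyer} R. Meyer, \emph{On a representation of the idele class group related to primes and zeros of $L$-functions}, Duke Math. J. \textbf{127} (2005), 519--595; numbering as in arXiv:math/0311468.

\bibitem{MWres} C. M\oe glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989), 605--674.

\bibitem{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral Decomposition and Eisenstein Series}, Cambridge Tracts in Math. \textbf{113}, 1995.

\bibitem{RS} Z. Rudnick and P. Sarnak, \emph{Zeros of principal $L$-functions and random matrix theory}, Duke Math. J. \textbf{81} (1996), 269--322.

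\bibitem{Schwartz} L. Schwartz, \emph{Th\'eorie g\'en\'erale des fonctions moyenne-p\'eriodiques}, Ann. of Math. \textbf{48} (1947), 857--929.

\bibitem{Soule} C. Soul\'e, \emph{Sur les z\'eros des fonctions $L$ automorphes}, C. R. Acad. Sci. Paris S\'er. I \textbf{328} (1999), 955--958.

\bibitem{Wallach} N. Wallach, \emph{Real Reductive Groups II}, Academic Press, 1992.

\end{thebibliography}

\end{document}
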